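\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{example}{Example}[subsection]

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Greedy}{\mathrm{Greedy}}

\begin{document}
\title{A Universal Surrogate for the Value of Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
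\maketitle

\begin{abstract}
We study the adaptive purchase of costly signals that are independent conditioned on an event $E$ but otherwise arbitrary.
We show that the log scoring rule can stand in for every bounded decision problem at once, even those for which the signals are not substitutes.
In an algorithmic context, consider the greedy rule that always buys the most Shannon information per unit cost.
Given $4H(E)/\epsilon^2$ times the budget of any adaptive policy, where $H$ is entropy, it comes within $\epsilon$ of that policy on every decision problem with utilities in $[0,1]$.
In a game-theoretic context, consider a discounted logarithmic prediction market whose traders buy signals in secret and trade repeatedly.
With suitable liquidity, every Bayes-Nash equilibrium achieves the same guarantee up to a constant factor.

The factor $H(E)/\epsilon^2$ is optimal among all algorithms and mechanisms that are not told the decision problem.
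We also show that the greedy rule is a logarithmic approximation for mutual information itself, removing the dependence on noise from the guarantee of Chen, Hassani, Karbasi and Krause.
The upper bounds share one source: if no single signal is informative for its price, then no adaptive plan is valuable for its price, whatever the decision.
\end{abstract}

\tableofcontents

\section{Introduction and Overview}
\subsection{Motivation and challenge}
A physician with an undiagnosed patient can order tests, each at a price, and can let each result determine her next order.
What the tests are worth depends on what she will do with them (operate or wait, choose among drugs, \dots).
A rule of thumb going back to \citet{lindley} ignores this.
It says to order the test expected to remove the most entropy per dollar.
This rule is the default in Bayesian experimental design and active learning.
It is also the incentive that a logarithmic prediction market \citep{hanson} offers to a trader who is deciding whether to pay for research.
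Neither the rule nor the market knows which decision will eventually be made.
Should we expect either one to collect the right information?

\citet{cw} approach such questions through \emph{informational substitutes}: signals whose marginal value for a given decision problem falls as more is known.
Substitutes yield fast aggregation in markets and good approximation algorithms, while in general acquisition admits no nonzero approximation.
Since a given decision problem need not make its signals substitutes, they raise the question of designing a \emph{surrogate} problem that can be optimized in its place, with a guarantee for the original (their Section 5.4).

Even for conditionally independent signals, there are two obstacles.
First, the value of information is not submodular \citep{kg09}: a test that cannot change the treatment alone may do so together with a second test.
Second, the obvious surrogate, the log score, has diminishing returns only on average \citep{kg05}.
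One test may reveal which of a million others is worth running.
Guarantees against adaptive policies have therefore required a pointwise form of substitutability \citep{gk,cw}, or restrictions on the noise and on the objective \citep{chkk,chk,gjl}.
In markets with costly signals there is a third obstacle.
Traders may wait, hide what they have bought, or bluff, and prices cannot be fully informative if research is to pay \citep{gs}.

\subsection{This paper: summary and contributions}
Throughout, signals are independent conditioned on an event $E$ with $m$ outcomes, and utilities lie in $[0,1]$.
Nothing is assumed about the prior, the noise, or the costs.
There are four parts.

\medskip\noindent$1$.~~
We prove a replacement for pointwise substitutability.
Suppose that, at the current belief, no single signal offers more than $\rho$ units of Shannon information per unit cost.
Then no adaptive policy with budget $B$ can improve any decision by more than $2\sqrt{B\rho}$ (Theorem \ref{thm:cert}).
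A check of individual signals thus bounds the value of all contingent plans for all purposes.

\medskip\noindent$2$.~~
We give a welfare theorem for prediction markets with costly information.
The benchmark is a planner who knows the decision problem, controls all the signals, and buys them adaptively.
\begin{theorem*}[Informal]
Run a discounted logarithmic market with liquidity $81B/\epsilon^2$ and a fine price grid.
Equilibria exist.
In \emph{every} equilibrium, expected spending on signals is at most $81B\,H(E)/\epsilon^2$.
At all but polynomially many steps, acting on the current price is within $\epsilon$ of any planner with expected cost $B$, for \emph{every} decision problem.
\end{theorem*}

\noindent$3$.~~
We show that the greedy rule needs no substitutability.
\begin{theorem*}[Informal]
With budget $4B\,H(E)/\epsilon^2$, greedy information gain is within $\epsilon$ of every adaptive policy with budget $B$, for every decision problem.
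If the objective is mutual information itself, then budget $O(B\log(m/\gamma))$ yields a $1-1/e$ fraction of the optimum, less any $\gamma>0$.
\end{theorem*}
The second statement was known with an additional factor $1/S$, where $S$ is a separation parameter of the noise that can be arbitrarily small \citep{chkk}.
We know of no earlier guarantee of the first kind for noisy signals.
Because any information structure becomes conditionally independent once $E$ is refined, the first statement also covers arbitrarily correlated signals, with the entropy of the refined event in the bound.

\medskip\noindent$4$.~~
We show that no better surrogate can be designed.
\begin{theorem*}[Informal]
Any algorithm or mechanism that is not told the decision problem needs expected cost $\Omega(B\,H(E)/\epsilon^2)$ to meet this guarantee in the worst case.
\end{theorem*}
So the greedy rule and the logarithmic market are both optimal up to absolute constants.
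The quadratic scoring rule, by contrast, can be exponentially worse in both roles.

\subsection{Outline}
Section \ref{sec:defs} gives the model and the central inequality.
Section \ref{sec:game} applies it to markets and Section \ref{sec:alg} to the greedy rule; these can be read independently.
Section \ref{sec:design} contains the lower bounds, and Section \ref{sec:conc} discusses limitations and open problems.
Appendix \ref{sec:related} covers related work and the origins of the techniques.

\section{Definitions and Foundations}\label{sec:defs}
\subsection{Setting: signals, policies, and decision problems}
\paragraph{Information structure.}
The event $E$ has $m\ge2$ outcomes and a prior $p$ of full support.
The signals $A_1,\dots,A_n$ have finitely many outcomes and are independent conditioned on $E$.
We write $P_{j,e}$ for the distribution of $A_j$ given $E=e$.
Signal $j$ costs $c_j>0$ and can be bought once; a repeatable test is modeled by copies.
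Let $c_{\min}$ and $c_{\max}$ be the smallest and largest costs.

Logarithms are natural, $H$ is entropy, and $I$ is mutual information.
The \emph{information gain} of signal $j$ at a belief $q$ about $E$ is
\[ I_j(q)=\sum_e q(e)\,\KL\Big(P_{j,e}\,\Big\|\,\sum_{e'}q(e')P_{j,e'}\Big). \]
This is the value of the signal under the log scoring rule.

\paragraph{Decision problems.}
A \emph{decision problem} is a finite set of decisions $d$ with utilities $u(d,e)\in[0,1]$.
Put $G(q)=\max_d\sum_e q(e)u(d,e)$.
For a random variable $Y$, let $q_Y$ be the posterior on $E$ given $Y$, and let $\V(Y)=\E G(q_Y)$.
Since $G$ is convex, additional information never lowers $\V$.

\paragraph{Policies.}
A deterministic \emph{policy} is a tree.
Each internal node names a signal not yet bought on its path and has a child for each outcome.
A randomized policy draws such a tree independently of everything else.
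The \emph{transcript} $T_\pi$ of a policy $\pi$ consists of the tree and the leaf reached, and $\V(\pi)$ means $\V(T_\pi)$.
The policy \emph{has budget} $B$ if every path costs at most $B$.
Maximizing $\V(\pi)$ under a budget is the adaptive \textsc{SignalSelection} problem of \citet{cw} with a knapsack constraint.
We also consider the larger class of policies with \emph{expected} cost at most $B$.

By the chain rule for mutual information,
\begin{equation}\label{eq:chain}
 I(E;T_\pi)=\E\sum_{j\text{ bought}} I_j(\text{posterior when $j$ is bought})\ \le\ H(E).
\end{equation}

\begin{example}[Information gain does not diminish pointwise]\label{ex:prefix}
Let $E=X$ be uniform on $\{0,1\}^r$.
For each string $w$ of length $i<r$ there is a signal $A_w$ of cost $2^{-i/2}$.
It reveals $X_{i+1}$ if $X$ begins with $w$, and is blank otherwise.
At the prior its gain is at most $2^{-i}((i+1)\ln2+1)$, so every signal offers less than $2$ per unit cost.
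Yet a policy can follow the prefixes of $X$ and gain $r\ln 2$ at a total cost below $4$.
\end{example}

\subsection{A divergence that adds up along policies}\label{sec:div}
In Example \ref{ex:prefix}, the policy becomes efficient only after beliefs have moved far from the prior.
We therefore measure its progress with a bounded divergence, which stops counting once that has happened.

Let $\phi(x,y)=(x-y)^2/(x+y)$ for $x,y\ge0$, with $\phi(0,0)=0$.
For distributions $\alpha,\beta$ on a finite set, the \emph{triangular discrimination} and squared Hellinger distance are
\[ \Delta(\alpha,\beta)=\sum_a\phi(\alpha(a),\beta(a)),\qquad
   \He(\alpha,\beta)=\sum_a\big(\sqrt{\alpha(a)}-\sqrt{\beta(a)}\big)^2 . \]
With $\TV$ denoting total variation distance, we use the standard inequalities
\begin{equation}\label{eq:std}
 \Delta\le2,\qquad \TV\le\sqrt{\Delta/2},\qquad \He\le\Delta\le2\,\He\le2\,\KL,\qquad \TV\le\sqrt{\KL/2}.
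\end{equation}
The second is Cauchy--Schwarz and the last is Pinsker's inequality.
The third chain follows from $x+y\le(\sqrt x+\sqrt y)^2\le2(x+y)$ and $-\ln x\ge2(1-\sqrt x)$.

The analogue of information gain for $\Delta$ is
\[ D_j(q)=\min_{Q}\ \sum_e q(e)\,\Delta(P_{j,e},Q), \]
where $Q$ ranges over distributions on the outcomes of $A_j$.
By \eqref{eq:std},
\begin{equation}\label{eq:D}
 D_j(q)\le 2I_j(q)\qquad\text{and}\qquad |D_j(q)-D_j(q')|\le2\,\TV(q,q').
\end{equation}

The next lemma is a version of the adaptive subadditivity of Hellinger distance \citep{jayram,fhqr}.
For $\Delta$ it has a short direct proof.

\begin{lemma}\label{lem:step}
For all $x,y\ge0$ and all distributions $\alpha,\beta$,
\[ \sum_a\phi\big(x\alpha(a),y\beta(a)\big)-\phi(x,y)\ \le\ 4\min(x,y)\,\Delta(\alpha,\beta). \]
\end{lemma}
\begin{proof}
If $\min(x,y)=0$, both sides vanish, so assume $x,y>0$.
Write $\phi(x,y)=x+y-4k(x,y)$ with $k(x,y)=xy/(x+y)$.
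The left side equals $4\big[k(x,y)-\sum_ak(x\alpha(a),y\beta(a))\big]$.
For numbers $s,t\ge0$, not both zero, clearing denominators shows that
\[ \frac{xy(ys+xt)}{(x+y)^2}-k(xs,yt)=\frac{x^2y^2(s-t)^2}{(x+y)^2(xs+yt)} . \]
Since $xs+yt\ge\min(x,y)(s+t)$ and $\max(x,y)\le x+y$, the right side is at most $\min(x,y)\,\phi(s,t)$.
Put $s=\alpha(a)$ and $t=\beta(a)$, and sum over $a$.
The first terms on the left sum to $k(x,y)$, which proves the claim.
\end{proof}

We now compare a true run of a policy with a \emph{fake} run, in which each outcome is drawn from a fixed distribution that has nothing to do with $E$.

\begin{lemma}[Fake runs]\label{lem:fake}
Let $q$ be a belief, and let $\pi$ be a deterministic policy all of whose signals satisfy $D_j(q)\le\sigma c_j$.
Let $P_e$ be the distribution of the leaf reached when $E=e$.
There is a distribution $Q$ on leaves such that $\Lambda=\sum_e q(e)\Delta(P_e,Q)$ satisfies:
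\begin{enumerate}
\item[(a)] $\Lambda\le4\sigma B$ if $\pi$ has budget $B$;
\item[(b)] $\Lambda\le72\sigma B$ if $\pi$ has expected cost at most $B$ when $E\sim q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q_j$ attain the minimum in $D_j(q)$.
For a node $h$, let $P_e(h)$ be the probability of reaching $h$ when $E=e$.
Let $Q(h)$ be that probability when each outcome of a signal $j$ is drawn independently from $Q_j$.
Write $j(h)$ for the signal bought at an internal node $h$.

At the root, $\phi(P_e(h),Q(h))=\phi(1,1)=0$.
Apply Lemma \ref{lem:step} at every internal node with $x=P_e(h)$ and $y=Q(h)$, bound $\min(x,y)$ by $Q(h)$, and telescope:
\begin{equation}\label{eq:tele}
 \Lambda\ \le\ 4\sum_{h\text{ internal}}Q(h)\sum_e q(e)\,\Delta\big(P_{j(h),e},Q_{j(h)}\big)
 \ \le\ 4\sigma\sum_{h\text{ internal}}Q(h)\,c_{j(h)} .
\end{equation}
Note that the weights in the inner sum are the initial $q(e)$ at every node; no posterior appears.
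The last sum is the expected cost of the fake run, which proves (a).

For (b), let $P(h)=\sum_eq(e)P_e(h)$.
Prune the tree at the first node of each path where $P(h)<Q(h)/2$, and let $\Lambda'$ be the corresponding quantity for the pruned tree.
Its internal nodes have $Q(h)\le2P(h)$, so \eqref{eq:tele} gives $\Lambda'\le8\sigma B$.
Consider a node $h$ where we pruned.
Because $\phi(x,y)\le x+y$, the leaves below $h$ contribute at most $P(h)+Q(h)$ to $\Lambda$.
Because $\phi$ is convex in its first argument, $h$ contributes at least $\phi(P(h),Q(h))\ge(P(h)+Q(h))/9$ to $\Lambda'$.
All other leaves contribute equally to both.
Hence $\Lambda\le9\Lambda'$.
\end{proof}

\subsection{One-step certificates}
We will apply Lemma \ref{lem:fake} partway through a process of acquisition.

\begin{definition}
A \emph{snapshot} is a finite random variable $Y$ with two properties.
Each value of $Y$ specifies a set of \emph{observed} signals and their outcomes.
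Conditioned on $Y$ and on $E=e$, the unobserved signals are independent with distributions $P_{j,e}$.
For a snapshot, define
\[ \rho(Y)=\max_{j\text{ unobserved}}\frac{I_j(q_Y)}{c_j},\qquad
   \sigma(Y)=\max_{j\text{ unobserved}}\frac{D_j(q_Y)}{c_j}\ \le\ 2\rho(Y), \]
with both equal to $0$ if every signal is observed.
\end{definition}
The transcript of any deterministic policy is a snapshot.

\begin{theorem}\label{thm:cert}
For every snapshot $Y$, decision problem $u$, and policy $\pi$:
\begin{enumerate}
\item[(a)] if $\pi$ has budget $B$, then $\V(\pi)-\V(Y)\le\sqrt{2B\E\sigma(Y)}\le2\sqrt{B\E\rho(Y)}$;
\item[(b)] if $\pi$ has expected cost at most $B$, then $\V(\pi)-\V(Y)\le6\sqrt{B\E\sigma(Y)}\le9\sqrt{B\E\rho(Y)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The idea is that a fake run is worthless for every decision, and a true run looks almost like a fake one.
Both bounds are concave in $B$, so we may assume $\pi$ is deterministic.
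We have $\V(\pi)\le\V(Y,T_\pi)$.

Condition on $Y=y$ and write $q=q_y$.
Filling in the outcomes that $y$ already specifies turns $\pi$ into a policy on the unobserved signals that costs no more.
Apply Lemma \ref{lem:fake} to this policy with $\sigma=\sigma(y)$.
The pair consisting of $E$ and the leaf $h$ has distribution $q(e)P_e(h)$.
Its $\Delta$-divergence from the product distribution $q(e)Q(h)$ is exactly $\Lambda$, so the total variation distance is at most $\sqrt{\Lambda/2}$.
Under the product distribution, no rule for mapping leaves to decisions earns more than $G(q)$.
Since $u\in[0,1]$, no rule earns more than $G(q)+\sqrt{\Lambda/2}$ under the true distribution.

In case (a), the gain given $y$ is thus at most $\sqrt{2B\sigma(y)}$, and Jensen's inequality finishes the proof.
In case (b) it is at most $6\sqrt{B(y)\sigma(y)}$, where $B(y)$ is the expected cost of $\pi$ given $y$.
Now use Cauchy--Schwarz and $\E B(Y)\le B$.
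\end{proof}

\section{Game-Theoretic Applications}\label{sec:game}
\subsection{Prediction markets with costly signals}
We use the discounted market scoring rule of \citet{gaming} and \citet{ostrovsky}, with the log score, and make information costly.

There are $N$ traders.
Each signal is available to one of them, and a trader may have many signals or none.
The market has a \emph{liquidity} $\lambda>0$, a discount factor $\delta\in(0,1)$, and a finite set $\mathcal P$ of permitted prices.
Prices are full-support distributions on $E$, and the opening price $p_0=p$ belongs to $\mathcal P$.
We say that $\mathcal P$ has \emph{mesh} $\eta$ if every belief $q$ has some $p'\in\mathcal P$ with $\KL(q\|p')\le\eta$.
A fine enough grid has any desired positive mesh.

Traders move in a fixed cyclic order at steps $t=1,2,\dots$.
At her step, a trader may privately buy any of her remaining signals, one after another and adaptively.
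She then posts a price $p_t\in\mathcal P$, and receives for this step
\[ \delta^{t-1}\Big[\lambda\big(\ln p_t(E)-\ln p_{t-1}(E)\big)-\text{cost of the signals bought at step $t$}\Big]. \]
Other traders see only the prices.
A trader can pass by buying nothing and repeating the standing price.

We consider all Bayes-Nash equilibria, pure or mixed, with no refinement.
In particular, we do not assume that prices are truthful or that they reveal the signals.
An outside decision maker takes the price at face value and chooses a decision $d(p_t)$ that is optimal for the belief $p_t$.

\subsection{Every equilibrium is near-optimal}
\begin{theorem}\label{thm:market}
Let $\kappa=\min(1,c_{\min}/\lambda)$ and $\theta=\kappa^2/(800N^3)$, and suppose that $\mathcal P$ has mesh $\theta/2$.
Then the market has a Bayes-Nash equilibrium, and the following hold in every one.
\begin{enumerate}
\item The expected total spending on signals is at most $\lambda H(E)$.
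So is the expected total paid by the market maker up to any step.
(Both totals are undiscounted.)
\item Outside a set of at most $6NH(E)/((1-\delta)\theta)$ steps $t$, we have
\[ \E\,u(d(p_t),E)\ \ge\ \V(\pi)-9\sqrt{B/\lambda} \]
simultaneously for every decision problem $u$, every $B\ge c_{\min}$, and every policy $\pi$ with expected cost at most $B$.
\end{enumerate}
\end{theorem}
\begin{proof}
The plan is as follows.
The subsidy is bounded, so at most steps the traders expect little future profit.
A trader who expects little is not sitting on valuable information, and has no bargain left among her signals.
Theorem \ref{thm:cert} then applies to the pooled knowledge of all traders.

\paragraph{(1) Existence.}
This is the standard truncation argument \citep{fl}.
The game stopped after $T$ steps is finite with perfect recall, so it has an equilibrium in behavior strategies.
There are countably many information sets, so a subsequence of these equilibria converges pointwise.
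Stage payoffs are bounded and discounted, so total payoffs are continuous under pointwise convergence and are uniformly approximated by the truncations.
The limit is therefore an equilibrium.

\paragraph{(2) Accounting.}
Fix an equilibrium.
Let $\ell_t=-\E\ln p_t(E)\ge0$, so that $\ell_0=H(E)$.
The market maker's expected payments through step $t$ total $\lambda(\ell_0-\ell_t)\le\lambda H(E)$.

Let $C_t$ be the expected spending at step $t$.
Let $W_{i,t}$ be trader $i$'s expected payoff from the steps after $t$, divided by $\delta^t$, and let $W_t=\sum_iW_{i,t}$.
Trader $i$ could follow her strategy through step $t$ and pass forever after, so $W_{i,t}\ge0$.
By definition,
\begin{equation}\label{eq:flow}
 \lambda(\ell_{t-1}-\ell_t)=C_t+W_{t-1}-\delta W_t .
\end{equation}
Summing over $t\le T$ gives
\[ \sum_{t=1}^TC_t+W_0+(1-\delta)\sum_{t=1}^{T-1}W_t\ \le\ \lambda H(E)+\delta W_T . \]
The $W_T$ are bounded, so $\sum_tW_t$ converges and $W_T\to0$.
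Letting $T\to\infty$,
\begin{equation}\label{eq:budget}
 \sum_{t\ge1}C_t+(1-\delta)\sum_{t\ge0}W_t\ \le\ \lambda H(E).
\end{equation}
This proves the first claim.

Define $\xi_t=\sum_{s=t}^{t+N-1}\big(W_s/\lambda+|\ell_s-\ell_{s+1}|\big)$.
By \eqref{eq:flow}, $\lambda|\ell_s-\ell_{s+1}|\le C_{s+1}+W_s+W_{s+1}$.
With \eqref{eq:budget}, this gives $\sum_t\xi_t\le3NH(E)/(1-\delta)$.
So $\xi_t\le\theta/2$ at all but at most $6NH(E)/((1-\delta)\theta)$ steps.
Fix a step $t$ with $\xi_t\le\theta/2$.

\paragraph{(3) Three levels of knowledge.}
Let $F_t$ be the price history through step $t$.
Let $Z_i$ be trader $i$'s private record of purchases and outcomes through step $t$, and put $Y=(F_t,Z_1,\dots,Z_N)$.
Given $E=e$, the probability of a value of $Y$ is a product over traders.
The factor of trader $i$ collects the probabilities of her moves and of her signals' outcomes, and depends only on $e$, $F_t$ and $Z_i$.
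Signals not yet bought play no part in it.
Hence $Y$ is a snapshot, and $Z_1,\dots,Z_N$ are independent conditioned on $(E,F_t)$.

Let $t_i\in\{t+1,\dots,t+N\}$ be trader $i$'s next step.
We compare three posteriors on $E$:
the public posterior $\mu$ given $F_t$;
trader $i$'s posterior $\mu_i$ given $(F_{t_i-1},Z_i)$, which is what she knows when her step begins;
and the pooled posterior $q_Y$.

\paragraph{(4) A deviation.}
Let $x_i$ be the largest value of $I_j(\mu_i)-c_j/\lambda$ among trader $i$'s unbought signals, or $0$ if no such value is positive.
Suppose she follows her strategy until step $t_i$.
There she buys a signal attaining $x_i$ if $x_i>0$, and posts a price within $\theta/2$ of her resulting posterior in KL divergence.
Afterward she passes forever.
By the factorization above, applied at step $t_i-1$, the signal has distribution $P_{j,e}$ given her information and $E=e$.
So, given her information, her expected payoff at step $t_i$ before discounting is at least
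$\lambda\big[\KL(\mu_i\|p_{t_i-1})+x_i-\theta/2\big]$.
In equilibrium, the expectation of this is at most $W_{i,t_i-1}\le W_{t_i-1}$.
Thus
\begin{equation}\label{eq:dev}
 \E\KL(\mu_i\|p_{t_i-1})+\E x_i\ \le\ \theta/2+W_{t_i-1}/\lambda .
\end{equation}
In particular $\E x_i\le\theta$.

\paragraph{(5) All beliefs are close to the price.}
We have the identities
\begin{gather*}
 \ell_t=H(E\mid F_t)+\E\KL(\mu\|p_t),\qquad
 \ell_{t_i-1}=H(E\mid F_{t_i-1},Z_i)+\E\KL(\mu_i\|p_{t_i-1}),\\
 H(E\mid F_t)-H(E\mid F_{t_i-1},Z_i)=\E\KL(\mu_i\|\mu).
\end{gather*}
Combining them with \eqref{eq:dev},
\[ \E\KL(\mu_i\|\mu)+\E\KL(\mu\|p_t)=\ell_t-\ell_{t_i-1}+\E\KL(\mu_i\|p_{t_i-1})\ \le\ \theta/2+\xi_t\ \le\ \theta . \]
The conditional independence of the records $Z_i$ then gives
\[ \E\KL(q_Y\|\mu)=I(E;Z_1,\dots,Z_N\mid F_t)\le\sum_iI(E;Z_i\mid F_t)\le\sum_i\E\KL(\mu_i\|\mu)\le N\theta . \]
By Pinsker's inequality and the triangle inequality through $\mu$, both $\E\TV(q_Y,\mu_i)$ and $\E\TV(q_Y,p_t)$ are at most
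\[ \sqrt{N\theta/2}+\sqrt{\theta/2}\ \le\ \sqrt{2N\theta}\ =\ \frac{\kappa}{20N}. \]

\paragraph{(6) Conclusion.}
Let $j$ be a signal of trader $i$ that is unobserved in $Y$.
It is still unbought when step $t_i$ begins, so by \eqref{eq:D},
\[ D_j(q_Y)\le2I_j(\mu_i)+2\,\TV(q_Y,\mu_i)\le\frac{2c_j}{\lambda}+2x_i+2\,\TV(q_Y,\mu_i). \]
Since $\theta\le\kappa/(20N)$, it follows that
\[ \E\sigma(Y)\le\frac2\lambda+\frac2{c_{\min}}\sum_i\big(\E x_i+\E\TV(q_Y,\mu_i)\big)\le\frac2\lambda+\frac{\kappa}{5c_{\min}}\le\frac{2.2}\lambda . \]
Theorem \ref{thm:cert}(b) gives $\V(\pi)-\V(Y)\le6\sqrt{2.2B/\lambda}\le8.9\sqrt{B/\lambda}$.

Finally, $p_t$ is a function of $Y$, and acting on $p_t$ when the posterior is $q_Y$ loses at most $2\,\TV(q_Y,p_t)$.
The expected loss is at most $\kappa/10\le\sqrt\kappa/10\le0.1\sqrt{B/\lambda}$.
Adding the two losses proves the second claim.
\end{proof}

\paragraph{Discussion.}
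Taking $\lambda=81B/\epsilon^2$ gives the informal statement in the introduction.
Apart from the opening price and a fine grid, the designer sets only the liquidity.
She need not know the distributions of the signals, who holds them, or how the price will be used.
The theorem is consistent with \citet{gs}: some information may never be bought.
It says that what is left unbought cannot be turned into much value, for any purpose, at modest cost.

\section{Algorithmic Applications}\label{sec:alg}
\subsection{The greedy rule}
\begin{definition}
The policy $\Greedy(K)$ starts from the prior.
While it has spent less than $K$ and some signal is unbought, it buys an unbought signal maximizing $I_j(q)/c_j$, where $q$ is its current posterior.
Ties are broken by index.
\end{definition}
It spends less than $K+c_{\max}$; with unit costs and integer $K$ it buys at most $K$ signals.
When competing with budget $B$, we may first discard the signals costing more than $B$, so that the overshoot is below $B$.
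Each step takes time linear in the size of the tables $P_{j,e}$, and the decision problem is never consulted.

To handle unequal costs, imagine that buying signal $j$ takes $c_j$ units of time.
For $s\in[0,K)$, let $Y_s$ be the transcript of the purchases completed by time $s$.
Whether a purchase will be complete by time $s$ is known before it starts, so $Y_s$ is the transcript of a deterministic policy.
The purchase in progress at time $s$, if there is one, has $I_j(q)/c_j=\rho(Y_s)$.
Define $f(s)=\int_0^s\E\rho(Y_{s'})\,ds'$.
Then \eqref{eq:chain} gives
\begin{equation}\label{eq:f}
 I(E;Y_s)\le f(s)\qquad\text{and}\qquad f(K)\le I(E;T_{\Greedy(K)})\le H(E).
\end{equation}

\subsection{Every decision problem at once}
\begin{theorem}\label{thm:greedy}
For every decision problem, every $K>0$, and every policy $\pi$ with budget $B$,
\[ \V(\Greedy(K))\ \ge\ \V(\pi)-2\sqrt{\frac{B\cdot I(E;T_{\Greedy(K)})}{K}}\ \ge\ \V(\pi)-2\sqrt{\frac{B\,H(E)}K}. \]
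If $\pi$ only has expected cost at most $B$, the same holds with $9$ in place of $2$.
\end{theorem}
\begin{proof}
There is only so much entropy to remove, so at some time the best available rate must be low.
Precisely, some $s<K$ has $\E\rho(Y_s)\le f(K)/K$.
The final transcript determines $Y_s$, so $\V(\Greedy(K))\ge\V(Y_s)$.
Apply Theorem \ref{thm:cert} to $Y_s$ and use \eqref{eq:f}.
\end{proof}

The transcript of $\Greedy(K)$ does not depend on $u$.
So the theorem says that this one experiment approximately dominates every sufficiently cheap adaptive experiment, in the spirit of \citet{blackwell} and \citet{lecam}.

For algorithms, conditional independence can always be arranged.
\begin{corollary}\label{cor:general}
Let an event and signals have an arbitrary joint distribution, given explicitly and supported on $M$ points.
There is a polynomial-time policy, spending at most $B(1+4\ln M/\epsilon^2)$, that is within $\epsilon$ of every adaptive policy with budget $B$ on every decision problem.
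\end{corollary}
\begin{proof}
Let $E$ be the realized point of the support.
The signals are functions of $E$, hence conditionally independent, and $H(E)\le\ln M$.
A decision problem about the original event is also one about $E$.
Discard the signals costing more than $B$, and apply Theorem \ref{thm:greedy} with $K=4B\ln M/\epsilon^2$.
\end{proof}
Any coarser refinement of the event that makes the signals conditionally independent can be used instead, and only its entropy enters the bound.
There is no conflict with the hardness results of \citet{cw}.
Those concern multiplicative approximation at the same budget, on instances where $E$ consists of $n$ independent bits.

\subsection{The log score itself}
The log score is unbounded, so Theorem \ref{thm:greedy} does not apply to it.
For this objective we obtain a multiplicative guarantee.

\begin{theorem}\label{thm:info}
Let $\gamma\in(0,1]$ and $L=32\big(9+8\ln(m/\gamma)\big)$.
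For every $K>0$ and every policy $\pi$ with budget $B$,
\[ I(E;T_{\Greedy(K)})\ \ge\ \big(1-e^{-K/(LB)}\big)\big(I(E;T_\pi)-\gamma\big). \]
\end{theorem}
\begin{proof}
We may assume $\pi$ is deterministic.
We first show that every snapshot $Y$ satisfies
\begin{equation}\label{eq:infocert}
 I(E;T_\pi\mid Y)\le LB\,\E\rho(Y)+\gamma ,
\end{equation}
and then run the usual argument for greedy submodular maximization.

Let $R=(m/\gamma)^2$.
For $0\le x\le4$ we have $x\ln x-x+1\le(x-1)^2\le9(\sqrt x-1)^2$.
For $4<x\le R$ we have $x\ln x-x+1\le x\ln R\le4\ln R\,(\sqrt x-1)^2$.
Hence $\KL(\alpha\|\beta)\le(9+4\ln R)\He(\alpha,\beta)$ whenever $\alpha\le R\beta$ pointwise.

Condition on $Y=y$, and take $q$, $P_e$, $Q$ and $\Lambda$ as in the proof of Theorem \ref{thm:cert}.
Put $P=\sum_eq(e)P_e$.
The conditional mutual information is $\sum_eq(e)\KL(P_e\|P)$, and $q(e)P_e\le P$.
An outcome with $q(e)<1/R$ contributes at most $q(e)\ln(1/q(e))\le\sqrt{q(e)}$.
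Together these outcomes contribute at most $m/\sqrt R=\gamma$.
The other outcomes contribute at most $(9+4\ln R)\sum_eq(e)\He(P_e,P)$.
Now $\He(P_e,P)\le2\He(P_e,Q)+2\He(P,Q)$, and $\He(P,Q)\le\sum_eq(e)\He(P_e,Q)$ by convexity.
So by \eqref{eq:std} and Lemma \ref{lem:fake}(a),
\[ \sum_eq(e)\He(P_e,P)\le4\Lambda\le16B\sigma(y)\le32B\rho(y). \]
Averaging over $y$ proves \eqref{eq:infocert}.

Apply \eqref{eq:infocert} to $Y_s$.
The function $f$ is piecewise linear with right derivative $\E\rho(Y_s)$, so \eqref{eq:f} gives
\[ I(E;T_\pi)\le I(E;Y_s)+I(E;T_\pi\mid Y_s)\le f(s)+LB\,f'(s)+\gamma . \]
Therefore $e^{s/(LB)}\big(I(E;T_\pi)-\gamma-f(s)\big)$ is nonincreasing in $s$.
Comparing $s=0$ with $s=K$ and using \eqref{eq:f} completes the proof.
\end{proof}

The logarithm cannot be removed.
\begin{proposition}
For infinitely many $m$, there is an instance in which a policy with budget $4$ gains $\frac12\ln m$, while $\Greedy(K)$ gains $\lceil4K\rceil\ln2$ for every $K\le\frac18\log_2m$.
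\end{proposition}
\begin{proof}
Take Example \ref{ex:prefix} and append $r$ independent uniform bits to $E$, so that $m=4^r$.
Each new bit is revealed by its own signal of cost $1/4$.
These signals offer $4\ln2>2$ per unit cost and say nothing about $X$.
So the greedy rule buys all $r$ of them before any $A_w$.
\end{proof}

\section{Structure and Design}\label{sec:design}
\subsection{No surrogate is better}
Could some other scoring rule, algorithm, or mechanism serve all decision problems more cheaply?
The purchases made by any such procedure form a randomized policy that does not depend on $u$.
Its output is no more informative about $E$ than that policy's transcript.
The next theorem therefore applies to all of them.
It shows that Theorems \ref{thm:market} and \ref{thm:greedy} are tight in $B$, $H(E)$ and $\epsilon$ simultaneously.

\begin{theorem}\label{thm:lower}
Let $k\ge1$ be an integer, $0<\epsilon\le1/16$, and $m\ge(12/\epsilon)^4$.
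There is an instance with unit costs and $H(E)=\ln m$ with the following property.
Every randomized policy with expected cost at most
\[ \frac{k\,H(E)}{51200\,\epsilon^2} \]
is beaten by more than $\epsilon$, on some problem with two decisions, by a nonadaptive policy with budget $k$.
\end{theorem}
\begin{proof}
Suppose there were many independent bits, each with its own weak signals and its own decision problem.
A policy ignorant of the problem would have to investigate most of them.
Independent bits have too much entropy, but weak signals cannot distinguish them from a random codeword in a much smaller code.

Let $b=8\epsilon/\sqrt k$, so that $kb^2\le1/4$, and let $g=\lfloor\ln m/(256\epsilon^2)\rfloor\ge\ln m/(512\epsilon^2)$.
There are bits $X_1,\dots,X_g\in\{\pm1\}$ and $g$ groups of $k$ signals.
Given the bits, the signals are independent, and each signal in group $i$ equals $a\in\{\pm1\}$ with probability $(1+baX_i)/2$.
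Problem $u_i$ pays $1$ for guessing $X_i$ correctly and $0$ otherwise.
Let $P_+$ and $P_-$ be the distributions of a group's $k$ outcomes when its bit is $+1$ and $-1$.

\paragraph{(1) The ideal model.}
First let the bits be independent and uniform.
For outcomes of one group with sum $S$, we have
\[ P_\pm=2^{-k}(1-b^2)^{k/2}e^{\pm S\operatorname{artanh}b}. \]
Hence $\TV(P_+,P_-)\ge(1-b^2)^{k/2}\,b\,\E|S|$, where $S$ is now a sum of $k$ uniform signs.
By H\"older's inequality, $\E|S|\ge(\E S^2)^{3/2}/(\E S^4)^{1/2}\ge\sqrt{k/3}$.
Also $(1-b^2)^{k/2}\ge\sqrt{1-kb^2}\ge\sqrt{3/4}$.
So $\TV(P_+,P_-)\ge b\sqrt k/2=4\epsilon$, and buying group $i$ earns at least $\frac12+2\epsilon$ on $u_i$.

Next take any policy, and let $C_i$ be the expected number of signals it buys from group $i$.
For one such signal, the KL divergence between its two conditional distributions is $b\ln\frac{1+b}{1-b}\le4b^2$.
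The other groups are independent of $X_i$.
Consider the two distributions of the transcript given $X_i=\pm1$.
By the chain rule, their KL divergence, averaged over the two directions, is at most $4b^2C_i$.
By Pinsker's inequality, the policy earns at most $\frac12+b\sqrt{C_i/2}$ on $u_i$.
If $\sum_iC_i\le kg/50$, the average of this over $i$ is at most $\frac12+0.8\epsilon$.

\paragraph{(2) The actual instance.}
Draw $m$ independent uniform vectors $X(e)\in\{\pm1\}^g$.
Let $E$ be uniform, and let the bits be $X(E)$.
Let $z$ consist of $X_i$ and all $kg$ outcomes.
Write $R_i$ and $\bar R_i$ for its distributions in the actual and ideal models, and put $\tau_i=\TV(R_i,\bar R_i)$.

Each $R_i(z)$ is an average of $m$ independent copies of $\Pr[z\mid X]$, with $X$ uniform, and has mean $\bar R_i(z)$.
So, over the draw of the vectors,
\[ \E\sum_z\frac{(R_i(z)-\bar R_i(z))^2}{\bar R_i(z)}\ \le\ \frac1m\sum_z\frac{\E_X\Pr[z\mid X]^2}{\bar R_i(z)} . \]
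The sum on the right factors over groups.
Group $i$, together with its bit, contributes the factor $2$.
Every other group contributes
\[ \sum\frac{P_+^2+P_-^2}{P_++P_-}=1+\tfrac12\Delta(P_+,P_-)\le1+\He(P_+,P_-)=1+2\big(1-(1-b^2)^{k/2}\big)\le1+2kb^2 . \]
The right side is therefore at most $(2/m)e^{2kb^2g}\le2/\sqrt m$.
By Cauchy--Schwarz, $\E\tau_i\le m^{-1/4}\le\epsilon/12$.
Fix vectors for which the average of the $\tau_i$ is at most $\epsilon/12$.

\paragraph{(3) Comparison.}
A policy as in the statement has expected cost at most $kg/100$.
Its cost never exceeds $kg$, so its expected cost in the ideal model is at most $kg/100+kg\min_i\tau_i\le kg/50$.
Moving between the models changes the payoff of any policy and decision rule on $u_i$ by at most $\tau_i$.
So in the actual instance, on average over $i$, buying group $i$ beats the policy on $u_i$ by at least $2\epsilon-0.8\epsilon-\epsilon/6>\epsilon$.
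\end{proof}

\subsection{Other scoring rules and correlated signals}
The choice of the log score matters.

\begin{example}[The quadratic rule is not universal]
Let $E$ be uniform on $\{0,1\}^r$, so $m=2^r$, and let the decision be to guess its first bit.
Each bit is available at unit cost, so a planner with budget $1$ is always right.
The expected quadratic score of a belief $q$ is $\|q\|_2^2$.
When $q$ is uniform on $M$ outcomes, a deterministic signal with $v$ possible values raises this by $(v-1)/M$ in expectation.

In a quadratic market where each trader has access to one bit, a lone purchase earns at most $\lambda/m$.
So it is an equilibrium for everyone to pass forever unless $\lambda>m$.
In the logarithmic market, a constant $\lambda$ suffices for any fixed accuracy.

For the greedy rule, divide the outcomes into pairs.
For each pair, add a unit-cost signal that reveals $E$ if it lies in the pair and is blank otherwise.
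The quadratic greedy rule prefers these three-valued signals to the bits.
After $K<m/2-1$ purchases, it guesses correctly with probability at most $\frac12+2K/m$.
\end{example}

It also matters that the event being scored makes the signals conditionally independent.

\begin{example}[Scoring too coarse an event]
Let $E$ be the XOR of two independent uniform bits, available at unit cost to different traders.
Passing forever is an equilibrium at every liquidity, although a budget of $2$ determines $E$.
Scoring the pair of bits instead restores Theorem \ref{thm:market}.
An algorithm can always refine the event in this way, as in Corollary \ref{cor:general}.
A market can do so only if the refined event is eventually observed.
\end{example}

\section{Discussion, Conclusion, and Future Work}\label{sec:conc}
\subsection{Contributions and discussion}
Substitutability is a joint property of the signals and the decision problem, and it often fails.
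Our results show that, for acquiring conditionally independent signals, the cost of doing without it is a factor $O(H(E)/\epsilon^2)$ in spending.
One surrogate achieves this for all decision problems, whether it is optimized by a myopic algorithm or by strategic traders.
No procedure that is blind to the decision problem does better in the worst case.

The guarantees for general decision problems are additive and use a larger budget.
They say little when $H(E)$ is so large that the enlarged budget buys every signal.
The market theorem assumes discounting and a finite price grid, and its bound on the number of exceptional steps is a large polynomial.

\subsection{Future work: game theory}
Our argument relies on the market staying open.
With a known deadline, a trader may wait until it is too late for others to follow up on what she reveals.
Is there a closing rule under which every equilibrium keeps the guarantee?
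A second question is whether it can be kept when only a coarsening of $E$ is observed.

\subsection{Future work: algorithms and structure}
Theorem \ref{thm:info} is tight for the greedy rule, but we do not know whether some other efficient policy achieves a constant factor for adaptive mutual information.
It would also be useful to know how few rounds of adaptivity suffice for Theorem \ref{thm:greedy}.
Finally, one may ask which families of decision problems admit a surrogate whose overhead is much smaller than $H(E)$.

\appendix
\section{Other Related Work}\label{sec:related}

\paragraph{Greedy information gain.}
For conditionally independent signals chosen in advance, mutual information is submodular and the greedy rule is a $(1-1/e)$-approximation \citep{kg05}.
The closest adaptive result is that of \citet{chkk}.
For unit costs, they prove a bound of the form of Theorem \ref{thm:info} with $L$ of order $\log(m/\gamma)/S$.
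Here $S$ measures how well separated the possible outcome distributions of each test are.
They also give instances in which the greedy rule degrades as $S$ shrinks.
Theorem \ref{thm:info} shows that this degradation never exceeds a logarithmic factor.
\citet{kujala} proves asymptotic optimality of the greedy rule for parameter estimation.

\paragraph{Algorithms for particular objectives.}
For identifying $E$ from noiseless tests, logarithmic approximations are well known \citep{kpb,dasgupta,zn}.
\citet{gkr} and \citet{surr} build adaptively submodular surrogates tailored to a given target or decision problem, treating the test outcomes as determined by the hypothesis.
With noise, \citet{chk} treat classification from binary tests, \citet{gjl} treat hypothesis testing with repeatable tests, and \citet{jnnr} treat identification with zero error.
The first two bounds depend on the noise level or on a separation parameter.
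These algorithms are told their objective and can target a very small error probability, which our additive bound does not do efficiently.
In exchange, Theorem \ref{thm:greedy} covers arbitrary utilities and noise with a single policy.

\paragraph{Information in markets.}
\citet{gaming} and \citet{cw} study when traders reveal signals that they already hold.
\citet{ostrovsky} shows that, for separable securities, every equilibrium eventually aggregates such signals.
Steps (2) and (4) in the proof of Theorem \ref{thm:market} adapt his idea that a bounded subsidy rules out a lasting profit opportunity.
\citet{gm} add costly acquisition to his model and characterize the securities whose prices converge to their true values.
Our question is different: we fix the costs, accept that some information goes unbought, and compare the result with an optimal adaptive planner.

\paragraph{Techniques.}
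Subadditivity of Hellinger distance along an adaptive interaction appears in \citet{jayram} and \citet{fkqr,fhqr}.
Comparing every hypothesis with one reference model underlies the lower bounds of \citet{fkqr} for interactive learning.
Lemma \ref{lem:fake} is a Bayesian form of that comparison, which we use to bound the benchmark policy.
Treating entropy as a finite resource and converting it to utility through a square root is familiar from \citet{rvr} and from correlation rounding \citep{rt}.
Step (2) in the proof of Theorem \ref{thm:lower} is a second-moment form of the soft covering argument of \citet{wyner}.

\end{document}
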